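\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mon}{\operatorname{Mon}}

\begin{document}

\title[The cone conjecture via Minkowski's theorem]
{The cone conjecture for holomorphic symplectic varieties
via Minkowski's convex body theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

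\begin{abstract}
Markman and Yoshioka deduced the Kawamata-Morrison cone conjecture for a
projective irreducible holomorphic symplectic manifold from a lower bound on
the squares of extremal classes. We give a short proof of their theorem, based
on the observation that an integral nef class of large square is a sum of three
non-zero integral nef classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a projective {\em irreducible holomorphic symplectic manifold}. Thus
$X$ is simply connected, and its holomorphic $2$-forms are the scalar multiples
of one symplectic form. The Beauville-Bogomolov-Fujiki pairing on $H^2(X,\ZZ)$
\cite{beauville} makes $\Lambda:=H^{1,1}(X,\ZZ)$ an integral lattice of
signature $(1,\rho-1)$, where $\rho$ is the Picard number. We call $(x,x)$ the
{\em square} of $x$.

The classes of positive square in $\Lambda_\RR$ form two opposite convex cones.
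We write $\C$ for the one containing the ample cone $\Amp_X$, and $\Nef_X$ for
the closure of $\Amp_X$. By means of the pairing we regard the Mori cone of $X$
as the dual cone $\Nef_X^*\subset\Lambda_\RR$. Let $\Sigma_X$ be the set of
primitive classes of $\Lambda$ which span extremal rays of $\Nef_X^*$.

\begin{cond}
\label{cond-bound}
There is a positive integer $N$ such that $(e,e)\geq -N$ for all
$e\in\Sigma_X$.
\end{cond}

Markman and Yoshioka conjectured that the condition holds, with one and the same
$N$, for all irreducible holomorphic symplectic manifolds birational to $X$
\cite[Conj. 1.1]{MY}. For deformations of Hilbert schemes of points on $K3$
surfaces this is a theorem of Bayer-Hassett-Tschinkel \cite{BHT} and Mongardi
\cite{mongardi}, building on \cite{BM}. Together with \cite{yoshioka}, their
work also covers deformations of generalized Kummer varieties. Amerik and
Verbitsky later established the bound whenever $b_2(X)\geq 5$ \cite{AV17,AV20}.

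Denote by $\Nef_X^+$ the convex hull of the rational points of $\Nef_X$, and by
$G$ the group of isometries of $\Lambda$ induced by $\Aut(X)$.

\begin{defi}
A cone is {\em rational polyhedral} if it consists of the non-negative linear
combinations of finitely many elements of $\Lambda$. Such a cone $D$ is a
{\em fundamental domain} for the action of $\Aut(X)$ on $\Nef^+_X$ if the cones
$g(D)$, $g\in G$, have pairwise disjoint interiors and their union is
$\Nef_X^+$.
\end{defi}

Our purpose is to give a simple proof of the following statement.

\begin{thm}[Theorem \ref{thm-dirichlet} below]
\label{thm-main}
If $X$ satisfies Condition \ref{cond-bound}, then the action of $\Aut(X)$ on
$\Nef_X^+$ has a rational polyhedral fundamental domain.
\end{thm}

This is the main result of \cite{MY}, except that the bound is assumed here for
$X$ alone. As in that paper, the bound is a hypothesis, and we do not reprove it.

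\begin{rem}
Kawamata's form of the cone conjecture concerns the cone of effective nef
classes. That cone lies in $\Nef_X^+$ \cite[Remark 1.4]{MY}. The opposite
inclusion follows from the semiampleness of nef line bundles, obtained in the
recent preprints \cite{EM,openai}. Neither inclusion is used below.
\end{rem}

The second result of Markman and Yoshioka is obtained along the way.

\begin{cor}[Corollary \ref{cor-models} below]
If the irreducible holomorphic symplectic manifolds birational to $X$ satisfy
Condition \ref{cond-bound} with a common $N$, then they fall into finitely many
isomorphism classes.
\end{cor}

The earlier proofs follow Sterk's treatment of $K3$ surfaces \cite{sterk}, in
that they exhibit the ample cone as one chamber of a larger cone. The starting
point of \cite{MY} is the cone conjecture for the movable cone
\cite[Theorem 6.25]{markman}, which rests on reflections in exceptional divisors
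and on the reduction theory of arithmetic groups. The fundamental domain in the
movable cone is then cut along the walls of all birational models. This step uses
the chamber decomposition of the movable cone \cite{HT}, the deformation theory
of extremal rational curves \cite{BHT}, and a proof that only finitely many walls
occur. A theorem of Totaro \cite[Lemma 2.2]{totaro} and Looijenga
\cite[Application 4.14]{looijenga} completes the argument. The extensions to
singular varieties and to other ground fields \cite{LMP,takamatsu,faucher}
proceed in the same way. The independent approach of Amerik and Verbitsky
\cite{AV15}, \cite[Theorem 5.6]{AV17} relies on the deformation invariance of MBM
classes and on the resulting chamber decomposition of the positive cone.

We need no chamber decomposition, no birational model, and no fundamental domain
in a larger cone. Minkowski's theorem shows that an integral nef class of large
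square splits into three non-zero integral nef summands. So if an integral ample
class is split into as many summands as possible, then the pairings between the
summands are bounded. This reduces Theorem \ref{thm-main} to the finiteness of
the set of polarizations of bounded degree modulo $\Aut(X)$, which is a quick
consequence of the Torelli theorem.

I have not found this reduction (Propositions \ref{prop-split} and
\ref{prop-cover}) in the literature. It combines Hermite's idea of applying the
geometry of numbers to a definite form attached to an indefinite one with a
rounding argument reminiscent of Shokurov's use of bounds on extremal rays (see
\cite[Sec. 3]{birkar}). The remaining steps are known, and their short proofs are
included. Lemma \ref{lem-nef} uses the Cone Theorem as in \cite{HT}, Lemma
\ref{lem-orbits} goes back to \cite{sterk} for $K3$ surfaces, and the use of
Dickson's lemma in the last step is taken from the proof of
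\cite[Lemma 3.7]{looijenga}.

\section{Proof of the main theorem}

A {\em parallel transport operator} is an isometry between the second integral
cohomology groups of two fibers of a smooth proper family of irreducible
holomorphic symplectic manifolds, obtained by transport along a path in the base.
Such operators are closed under composition and inversion, and those from
$H^2(X,\ZZ)$ to itself form the group $\Mon^2(X)$ \cite[Sec. 1.1]{markman}. We
quote four general facts.

\begin{enumerate}
\item[(A)]
Every integral class in $\C$ is big \cite[Cor. 3.10]{huybrechts-basic}.
\item[(B)]
If $\Delta$ is an effective $\QQ$-divisor, $(X,\Delta)$ is klt, and $K_X+\Delta$
is not nef, then $K_X+\Delta$ is negative on some curve which spans an extremal
ray of the Mori cone (the Cone Theorem \cite[Theorem 3.7]{KM}).
\item[(C)]
$\Mon^2(X)$ has finite index in $O(H^2(X,\ZZ))$
(\cite{verbitsky}, \cite[Lemma 7.5]{markman}).
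\item[(D)]
A parallel transport operator which respects the Hodge structures and takes some
ample class to an ample class is induced by an isomorphism (the Torelli theorem
\cite{verbitsky}, in the form \cite[Theorem 1.3]{markman}).
\end{enumerate}

\begin{lem}
\label{lem-nef}
$\Nef_X=\{x\in\overline{\C} \ : \ (x,e)\geq 0 \ \mbox{for all} \ e\in\Sigma_X\}$.
\end{lem}

\begin{proof}
The inclusion $\subset$ is clear. Suppose that $x\in\overline{\C}$ is not nef.
Choose a small $h\in\Amp_X$ such that $x+h$ is rational and still not nef. This
class lies in $\C$, so by (A) a small positive multiple of it is the class of an
effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt. Since $K_X=0$, (B) gives
$e\in\Sigma_X$ with $(x+h,e)<0$. Hence $(x,e)<0$.
\end{proof}

Let $\Gamma\subset O(\Lambda)$ consist of the restrictions of the Hodge
isometries in $\Mon^2(X)$.

\begin{lem}
\label{lem-orbits}
Let $d$ be a positive integer. The classes of square $d$ in $\Lambda$ form
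finitely many $\Gamma$-orbits, and the ample ones among them form finitely many
$G$-orbits.
\end{lem}

\begin{proof}
Finiteness of the set of $O(\Lambda)$-orbits is classical. Indeed, if $(a,a)=d$,
then $\ZZ a\oplus a^\perp$ has index at most $d$ in $\Lambda$. So $a^\perp$ is a
definite lattice of bounded determinant, and there are finitely many of these in
each rank \cite[Ch. 9]{cassels}. As $\Lambda$ lies between $\ZZ a\oplus a^\perp$
and its dual, there are finitely many pairs $(\Lambda,a)$ up to isometry.

An isometry of $\Lambda$ which acts trivially on the finite group
$\Lambda^*/\Lambda$ extends, by the identity on $\Lambda^\perp$, to a Hodge
isometry of $H^2(X,\ZZ)$. Thus $\Gamma$ has finite index in $O(\Lambda)$, by (C),
and the first assertion follows. By (D), ample classes in the same $\Gamma$-orbit
are in the same $G$-orbit.
\end{proof}

From now on $X$ satisfies Condition \ref{cond-bound}. Let $\delta$ be the
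absolute value of the determinant of $\Lambda$, and put
\begin{equation}
\label{eq-B}
B \ := \ 64\,\delta\,(4N\rho)^{\rho-1}.
\end{equation}
The next statement is the only place where the condition enters. It rests on a
property of lattices, which is proved in Section \ref{sec-lattice}.

\begin{prop}
\label{prop-split}
An integral nef class $x$ with $(x,x)>B$ is the sum of three non-zero integral
nef classes.
\end{prop}

\begin{proof}
Proposition \ref{prop-lattice} provides $v\in\Lambda$ such that $v$ and $x-2v$
are non-zero, lie in $\overline{\C}$, and pair non-negatively with every
$e\in\Sigma_X$. Both are nef, by Lemma \ref{lem-nef}, and $x=v+v+(x-2v)$.
\end{proof}

For an integral ample class $a$, let $\Pi_a$ be the convex cone spanned by
\[
\{v\in\Lambda\cap\Nef_X \ : \ (v,a)\leq (a,a)\}.
\]
This set is finite, because the inequality defines a compact subset of
$\overline{\C}$. Thus $\Pi_a$ is rational polyhedral. Clearly
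$g(\Pi_a)=\Pi_{ga}$ for $g\in G$.

\begin{prop}
\label{prop-cover}
Every rational ample class $x$ lies in $\Pi_a$ for some integral ample class $a$
with $(a,a)\leq\rho^2B$.
\end{prop}

\begin{proof}
We may take $x$ to be integral. Write
\[
x=v_1+\cdots+v_m
\]
with non-zero integral nef classes $v_i$ and with $m$ as large as possible. A
largest $m$ exists, since each $(v_i,x)$ is a positive integer and so
$m\leq(x,x)$. If a class $v_i$, or a sum $v_i+v_j$ with $i\neq j$, had square
greater than $B$, then Proposition \ref{prop-split} would replace it by three
summands and increase $m$. Nef classes have non-negative square, so it follows
that $(v_i,v_j)\leq B$ for all $i$ and $j$.

By Carath\'{e}odory's theorem we can renumber the $v_i$ so that
$x=t_1v_1+\cdots+t_rv_r$ with $r\leq\rho$ and all $t_i>0$. Put
$a:=v_1+\cdots+v_r$. Then $(a,a)\leq\rho^2B$. The class $a$ is ample, since
$ta-x$ is nef for $t=\max t_i$. Finally, the positive numbers
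$(v_1,a),\dots,(v_r,a)$ add up to $(a,a)$. So $\Pi_a$ contains $v_1,\dots,v_r$,
and hence $x$.
\end{proof}

\begin{cor}
\label{cor-cover}
There is a rational polyhedral cone $\Pi\subset\Nef_X$ whose $G$-translates
contain all rational ample classes.
\end{cor}

\begin{proof}
By Lemma \ref{lem-orbits}, finitely many classes $a_1,\dots,a_n$ represent the
$G$-orbits of integral ample classes of square at most $\rho^2B$. Take
$\Pi:=\Pi_{a_1}+\cdots+\Pi_{a_n}$.
\end{proof}

The following corollary is not needed for the main theorem.

\begin{cor}
\label{cor-models}
Suppose that every irreducible holomorphic symplectic manifold $Y$ birational to
$X$ satisfies Condition \ref{cond-bound} with the same $N$. Then there are
finitely many such $Y$ up to isomorphism.
\end{cor}

\begin{proof}
Each $Y$ is K\"{a}hler and Moishezon, hence projective. A birational map
$Y\dashrightarrow X$ induces a Hodge isometry $H^2(Y,\ZZ)\to H^2(X,\ZZ)$, which
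is a parallel transport operator (\cite[Cor. 2.7]{huybrechts-cone},
\cite[Theorem 3.1]{markman}). In particular, $X$ and $Y$ have the same constant
$B$, and $Y$ carries an integral ample class of square at most $\rho^2B$, by
Proposition \ref{prop-cover}. The image of this class in $\Lambda$ lies in one of
finitely many $\Gamma$-orbits, by Lemma \ref{lem-orbits}. The orbit determines
$Y$ up to isomorphism, by (D).
\end{proof}

The discrete group $G$ acts properly discontinuously on $\C$, so a small ball in
$\Amp_X$ meets the fixed subspaces of only finitely many $g\neq 1$. We can
therefore choose an integral ample class $y$ which is fixed by no $g\neq 1$. Its
Dirichlet domain is the closed convex cone
\[
D \ := \ \{x\in\Nef_X \ : \ (x,y)\leq(gx,y) \ \mbox{for all} \ g\in G\}.
\]
Recall Dickson's lemma \cite{dickson}: every set $M\subset\ZZ_{\geq 0}^k$ has a
finite subset $M_0$ with $M\subset M_0+\ZZ_{\geq 0}^k$.

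\begin{thm}
\label{thm-dirichlet}
$D$ is a rational polyhedral fundamental domain for the action of $\Aut(X)$ on
$\Nef_X^+$.
\end{thm}

\begin{proof}
A class $x\in\Nef_X^+$ is a finite sum $\sum t_iv_i$, with $t_i>0$ and $v_i$
integral and nef. The numbers $(gx,y)$, $g\in G$, lie in $\sum t_i\ZZ_{\geq 0}$,
so one of them is smallest, and then $gx\in D$. Thus the countably many
translates of $D$ cover $\Nef_X^+$. In particular, $D$ lies in no hyperplane, and
the rational points of its interior $D^0$ are dense in $D$.

For $g\neq 1$ the linear form $x\mapsto(gx,y)-(x,y)$ is non-zero, and it is
non-negative on $D$. Hence
\begin{equation}
\label{eq-strict}
(gx,y)>(x,y) \quad \mbox{for all} \ x\in D^0 \ \mbox{and} \ g\neq 1.
\end{equation}
It follows that $g(D^0)\cap D=\emptyset$ for $g\neq 1$.

It remains to show that $D$ is rational polyhedral, which will also give
$D\subset\Nef_X^+$. Let $u_1,\dots,u_k\in\Lambda$ span the cone $\Pi$ of
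Corollary \ref{cor-cover}. Apply Dickson's lemma to the vectors
$((gu_1,y),\dots,(gu_k,y))$, $g\in G$. We get a finite set $S\subset G$, such
that for every $g\in G$ some $s\in S$ satisfies
\begin{equation}
\label{eq-dickson}
(sz,y)\leq(gz,y) \quad \mbox{for all} \ z\in\Pi.
\end{equation}
Consequently, for each $s\in S$ the cone
\[
D\cap s(\Pi) \ = \
\{sz \ : \ z\in\Pi \ \mbox{and} \ (sz,y)\leq(s'z,y) \ \mbox{for all} \ s'\in S\}
\]
is rational polyhedral. A rational point $x$ of $D^0$ is ample, so $x=gz$ with
$g\in G$ and $z\in\Pi$. For $s$ as in (\ref{eq-dickson}) we have
$(sg^{-1}x,y)\leq(x,y)$, and (\ref{eq-strict}) forces $g=s$. Thus the finitely
many closed cones $D\cap s(\Pi)$, $s\in S$, cover a dense subset of $D$, and hence
all of $D$. Being convex, $D$ is spanned by their generators.
\end{proof}

\begin{rem}
Facts (C) and (D) enter the proof of Theorem \ref{thm-dirichlet} only through the
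second assertion of Lemma \ref{lem-orbits}. Huybrechts \cite{huybrechts-finite}
has given a different proof of that assertion, which avoids the global Torelli
theorem.
\end{rem}

\section{A class of large square splits without crossing a wall}
\label{sec-lattice}

In this section $\Lambda$ is any integral lattice of signature $(1,\rho-1)$ and
determinant $\pm\delta$, and $\C$ is a component of the set of vectors of
positive square in $\Lambda_\RR$. Let $N$ be a positive integer and define $B$ by
(\ref{eq-B}). We use Minkowski's theorem \cite[Ch. 5]{cassels}: a compact convex
subset of $\RR^\rho$, symmetric about the origin, contains a non-zero point of a
lattice as soon as its volume is at least $2^\rho$ times the covolume of the
lattice.

\begin{prop}
\label{prop-lattice}
Let $x\in\C$ satisfy $(x,x)>B$. Then there is a non-zero
$v\in\Lambda\cap\overline{\C}$, such that $x-2v\in\C$ and
\[
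0 \ \leq \ 2(v,e) \ \leq \ (x,e)
\]
for every $e\in\Lambda$ with $(e,e)\geq -N$ and $(x,e)\geq 0$.
\end{prop}

\begin{proof}
Choose linear coordinates $w_0\in\RR$, $w'\in\RR^{\rho-1}$ for the vectors $w$ of
$\Lambda_\RR$, such that
\[
(w,z)=w_0z_0-w'\cdot z', \qquad x_0>0, \qquad x'=0.
\]
Then $\C=\{w : w_0>|w'|\}$, and $\Lambda$ has covolume $\sqrt{\delta}$ whatever
$x$ may be. Put $\epsilon:=(4N\rho)^{-1/2}$ and
$T:=\sqrt{\delta}\,\epsilon^{1-\rho}$. The hypothesis reads $x_0>8T$. The box
$[-T,T]\times[-\epsilon,\epsilon]^{\rho-1}$ has volume $2^\rho\sqrt{\delta}$, so
it contains a non-zero $v\in\Lambda$. Replacing $v$ by $-v$ if necessary, we have
\[
0\leq v_0\leq T \qquad \mbox{and} \qquad |v'|\leq\frac{1}{2\sqrt{N}}.
\]
The integer $(v,v)$ is at least $-1/4$, so it is non-negative. Hence
$|v'|\leq v_0$ and $v\in\overline{\C}$. Moreover $x_0-2v_0>6T>2|v'|$, so
$x-2v\in\C$.

Let $e$ be as in the statement. Then $e_0\geq 0$ and $|e'|^2\leq e_0^2+N$.
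Therefore
\[
|v'\cdot e'| \ \leq \ |v'|\,(e_0+\sqrt{N}) \ \leq \ v_0e_0+\tfrac{1}{2},
\]
and so
\[
-\tfrac{1}{2} \ \leq \ (v,e) \ \leq \ 2Te_0+\tfrac{1}{2}.
\]
As $(v,e)$ is an integer, it is either zero, in which case we are done, or at
least $1$. In the latter case
\[
2(v,e) \ \leq \ 4(v,e)-2 \ \leq \ 8Te_0 \ \leq \ x_0e_0 \ = \ (x,e). \qedhere
\]
\end{proof}

\end{document}
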